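# Many-body Josephson current through a flat band sawtooth lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the zero-temperature Josephson effect through an attractively interacting sawtooth ladder of $N$ unit cells, without a mean-field approximation in the ladder. We work in the isolated flat band limit, with on-site potentials that cancel the Hartree shift. We prove that the many-body current is given by a one-dimensional classical pseudospin problem, up to an error $O(UN^{-5/4})$, at any fixed phase difference $|\phi|<\pi$. The result covers weak and strong contacts and detuning of both the boundary and the chemical potential. The limiting current is maximal exactly when the edge states are resonant with the flat band, and we obtain the resonance line shape. At resonance and for strong contacts, the current is linear in the phase and the critical current is asymptotically $\pi(5\sqrt3-4)U/(72\hbar N)$.

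## I. Introduction

Single particles do not move in a flat band, but interacting pairs can. The resulting superfluid weight is linear in the attraction $U$ and is controlled by the quantum geometry of the band [1,2]. Pyykkönen *et al.* [3] proposed to detect this with a finite sawtooth ladder between two superfluid reservoirs. Their numerical mean-field calculation for three unit cells gave a critical current linear in $U$. The current grew by an order of magnitude when a boundary potential brought the edge states into resonance with the flat band.

Later theories of flat band junctions are noninteracting, mean-field or of Ginzburg–Landau type. Li *et al.* [4] found a current carried by interface states, which decays exponentially with length. Virtanen *et al.* [5] found an interaction-induced current, which also decays exponentially when the link is in its normal state.

Exact many-body results are available for the bulk. Under uniform pairing, the projected Hubbard model has a pseudospin SU(2) symmetry and BCS ground states [6], and it belongs to a larger solvable family [7]. The stiffness of this family was conjectured in Ref. [8] and recently proved [9,10]. That result concerns an infinitesimal twist of a periodic system, which couples the ground state only to states with one collective excitation [9]. A junction carrying its critical current has a twist of order one and contains of order $N$ such excitations. Its current also depends on the contacts.

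Here we solve this nonlinear problem for a long ladder, with error bounds. We obtain the current–phase relation, the coefficient of the linear law of Ref. [3], and a proof that resonance is optimal. To our knowledge, this is the first controlled many-body calculation of the critical current of a long flat band link. Two restrictions apply throughout. The weak-coupling limit is taken before $N$ becomes large, and the Hartree shift is compensated on every site.

The proof combines several known ideas. They are the connectivity argument of flat band ferromagnetism [11], the one-block estimate of hydrodynamic limits [12], an uncertainty inequality of Bogoliubov type [13], and the uniqueness of harmonic maps into a hemisphere [14]. The new step is a choice of test operator that makes the inequality asymptotically sharp at finite twist.

Section II introduces the model and two lemmas. Section III contains the main theorem and its consequences. Section IV comments on experiments and Section V concludes.

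## II. Methods

### A. Tight-binding model Hamiltonian

We set $\hbar=1$. The ladder of Ref. [3] has sites $A_0,\dots,A_N$ and $B_1,\dots,B_N$, and we assign $A_j$ and $B_j$ to cell $j$. The hopping is $-t$ between $A_{j-1}$ and $A_j$, and $-\sqrt2\,t$ between $B_j$ and each of these two sites. We choose the on-site energy $-2t$ and add a boundary potential $V_B$ at $A_0$ and $A_N$.

For $V_B=t$ the single-particle Hamiltonian is

$$-t\sum_{j=1}^N|\triangle_j\rangle\langle\triangle_j|,\qquad |\triangle_j\rangle=|A_{j-1}\rangle+\sqrt2|B_j\rangle+|A_j\rangle .$$

The Gram matrix of the $|\triangle_j\rangle$ is tridiagonal with entries $1,4,1$. Hence $N$ levels lie below $-2t$, and the remaining $N+1$, including both edge states, lie at zero. We call this zero-energy space the flat band.

A flat band state has amplitudes $(-1)^jg_j$ on $A_j$ and $(-1)^{j+1}(g_j-g_{j-1})/\sqrt2$ on $B_j$. Its squared norm is $g^\dagger Gg$, where $G=1+\frac12\nabla^T\nabla$ and $\nabla^T\nabla$ is the Laplacian of the path $0,\dots,N$. The vectors $g=G^{-1/2}e_k$ therefore define orthonormal orbitals $k=0,\dots,N$. In this basis, the projection of site $i$ onto the flat band is a real vector $v_i$. Up to irrelevant signs,

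$$v_{A_j}=u_j,\qquad v_{B_j}=\frac{u_j-u_{j-1}}{\sqrt2},\qquad u_j=G^{-1/2}e_j. \tag{1}$$

We write $P_i=v_iv_i^T$ and $p_i=|v_i|^2$, with $p_0$ the value at either end.

The method of images gives

$$(G^s)_{jk}=\sum_{m\in\mathbb Z}\big[\gamma_s(j-k+2m(N+1))+\gamma_s(j+k+1+2m(N+1))\big], \tag{2}$$

where $\gamma_s(r)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}e^{iqr}(2-\cos q)^s$ decays exponentially. In particular $\gamma_{-1}(r)=z^{|r|}/\sqrt3$ with $z=2-\sqrt3$, so that

$$z^{|j-k|}/\sqrt3\le u_j\cdot u_k\le1. \tag{3}$$

Let $d(j)=\min(j,N-j)$, and let $v_i^\infty$ denote the vectors of the infinite ladder. For a site $i$ in cell $j$, Eq. (2) implies

$$|v_i(k)|\le Ce^{-c|k-j|},\qquad |v_i(k)-v_i^\infty(k)|\le Ce^{-c|k-j|-c\,d(j)} . \tag{4}$$

Here and below, $C$ and $c$ are positive constants independent of $N$, which may change from line to line.

The bulk weights are $p_A=1/\sqrt3$ and $p_B=1-1/\sqrt3$. At the $r$th site of the sequence $A_0,B_1,A_1,\dots$, counted from $r=0$, they increase by $(z^{r+1}+z^{2N+1-r})/\sqrt3+O(z^{2N})$.

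### B. Interacting Hamiltonian and flat band projection

The interaction is $-\sum_iU_i\hat n_{i\uparrow}\hat n_{i\downarrow}$, with $U_i=U_A$ or $U_B$. The chemical potential $\mu$ is measured from the flat band.

As in Ref. [3], each lead is a finite BCS chain with a fixed order parameter, attached to an end site by a hopping $t_C$. Let $\mathsf T$ be its real single-particle matrix at $\mu=0$. We write the order parameters as $-\Delta e^{-i\phi_a}$, with $\Delta>0$, $\phi_L=-\phi/2$ and $\phi_R=\phi/2$, and define

$$\Gamma=p_0t_C^2\Big[\frac{\Delta}{\mathsf T^2+\Delta^2}\Big]_{11},\qquad \Sigma=-t_C^2\Big[\frac{\mathsf T}{\mathsf T^2+\Delta^2}\Big]_{11}.$$

On every ladder site we add a potential $V_i$, and we parametrize the boundary potential by a detuning $\delta$:

$$V_i=U_i(1-p_i/2),\qquad V_B=t-\Sigma+\delta/p_0 . \tag{5}$$

We call $\delta=\mu=0$ the resonance.

Let $\hat\Psi_k=(\hat f_{k\uparrow},\hat f_{k\downarrow}^\dagger)^T$ be the Nambu spinor of orbital $k$, and let $\boldsymbol\tau$ be the Pauli matrices. For a matrix $M$ define

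$$\hat D(M)=\sum_{kl}M_{kl}\hat\Psi_k^\dagger\hat\Psi_l-\operatorname{tr}M,\qquad \hat{\mathbf S}(M)=\sum_{kl}M_{kl}\hat\Psi^\dagger_k\boldsymbol\tau\hat\Psi_l .$$

These operators satisfy

$$[\hat D(M),\hat D(M')]=\hat D([M,M']),\qquad[\hat D(M),\hat{\mathbf S}(M')]=\hat{\mathbf S}([M,M']).$$

Their norms are at most $3\|M\|_1$, componentwise, where $\|\cdot\|_1$ is the trace norm. The operator $\hat D_i=\hat D(P_i)$ equals $\bar n_{i\uparrow}-\bar n_{i\downarrow}$, where bars denote projected densities. The pseudospin of orbital $k$ is $\hat{\mathbf s}_k=\hat{\mathbf S}(e_ke_k^T)$.

The Hamiltonian studied in this work is

$$\hat H=\hat H_U-\mu\hat S^z(1)+\sum_{a=L,R}\big(h-\mathbf h_a\cdot\hat{\mathbf s}_a\big),\qquad \hat H_U=\frac12\sum_iU_i\hat D_i^2 . \tag{6}$$

Here $\hat{\mathbf s}_L=\hat{\mathbf S}(P_{A_0})/p_0$, $\hat{\mathbf s}_R=\hat{\mathbf S}(P_{A_N})/p_0$, and

$$\mathbf h_a=(\Gamma\cos\phi_a,\ \Gamma\sin\phi_a,\ -\delta),\qquad h=|\mathbf h_a|.$$

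We denote its ground state energy by $E(\phi)$. The particle current in a ground state is $I=2\langle\partial_\phi\hat H\rangle$, and $I_c$ is the supremum of $|I|$ over phases and ground states.

To derive Eq. (6), multiply $U_A,U_B,\mu,\delta$ and $t_C^2$ by a factor $\zeta$ and let $\zeta\to0$ at fixed $N$. At $\zeta=0$ the leads are in their ground states, the dispersive levels are filled, and the flat band is arbitrary. A gap separates this space from all other states. Degenerate perturbation theory [15] gives three contributions at order $\zeta$.

1. Since $\bar n_{i\sigma}^2=p_i\bar n_{i\sigma}$, the interaction $-U_i(\bar n_{i\uparrow}+1-p_i)(\bar n_{i\downarrow}+1-p_i)$ equals $\frac12U_i\hat D_i^2-V_i(\bar n_{i\uparrow}+\bar n_{i\downarrow})$ plus a constant. The potential (5) cancels the second term.
2. Virtual tunneling between a lead and the flat band gives the Nambu self-energy $-t_C^2\tau_z(\mathcal H_a^{-1})_{11}\tau_z$, where $\mathcal H_a$ is the Bogoliubov–de Gennes matrix of the lead. This equals $\Sigma\tau_z-(\Gamma/p_0)(\tau_x\cos\phi_a+\tau_y\sin\phi_a)$.
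3. Virtual tunneling between a lead and the dispersive levels gives a constant independent of $\phi$.

The effective Hamiltonian is thus $\text{const}+\zeta\hat H+O(\zeta^{3/2})$, with a remainder analytic in $\phi$. By the Hellmann–Feynman theorem, every limit point of the full current divided by $\zeta$ is the current of a ground state of $\hat H$.

### C. Classical pseudospin profile

The interaction enters through the coefficients

$$J_{klm}=\sum_iU_iv_i(k)v_i(l)v_i(m)^2,\qquad J_{km}=J_{kkm}.$$

We define the stiffness by $4K=\sum_mJ_{0m}^\infty m^2$. Each $(v_i^\infty)^2$ is mirror symmetric, so Parseval's identity gives

$$K=\frac12\sum_{\alpha=A,B}U_\alpha p_\alpha\int_{-\pi}^\pi\frac{dq}{2\pi}\,y_\alpha'(q)^2 .$$

Here $y_A=w^{-1/2}$, $y_B=\sqrt2\sin(q/2)\,w^{-1/2}$ and $w=2-\cos q$. One finds $y_A'^2=(w-1)(3-w)/(4w^3)$ and $y_B'^2=(3-w)/(4w^3)$.

The averages of $w^{-1},w^{-2},w^{-3}$ are $1/\sqrt3$, $2/(3\sqrt3)$ and $1/(2\sqrt3)$. The two integrals are therefore $1/(24\sqrt3)$ and $5/(24\sqrt3)$, and

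$$K=\frac{U_A+5(\sqrt3-1)U_B}{144}. \tag{7}$$

Under uniform pairing, $U_Ap_A=U_Bp_B$, this reduces to the familiar form $\frac12U_Ap_A\bar g$, with quantum metric $\bar g=1/(4\sqrt3)$ [2,6]. We do not assume uniform pairing.

For unit vector fields $\mathbf n(x)$ on $[0,N]$, let

$$\mathcal F_\phi[\mathbf n]=\int_0^N\Big(\frac K2|\mathbf n'|^2-\mu n_z\Big)dx+2h-\mathbf h_L\cdot\mathbf n(0)-\mathbf h_R\cdot\mathbf n(N), \tag{8}$$

and let $\mathcal E(\phi)$ be its minimum. Functionals of this kind are known as long-wavelength theories [7,16].

Put $U=\max(U_A,U_B)$ and fix any $\kappa\ge1$. We assume $N\ge2$ and

$$U_A,U_B\ge\frac U\kappa,\quad \frac U{\kappa N}\le\Gamma\le\kappa U,\quad|\delta|\le\kappa\Gamma,\quad|\mu|\le\frac{\kappa U}{N^2},\quad|\phi|\le\pi-\frac1\kappa . \tag{9}$$

All constants depend only on $\kappa$. In the proofs we set $U=1$.

**Lemma 1.** *The functional (8) has a unique minimizer $\mathbf n$, and $n_x>0$. Define*

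$$b=-n_x'/n_x,\qquad\boldsymbol\lambda=\mathbf n'+b\,\mathbf n,\qquad \mathcal I=2K(\mathbf n\times\mathbf n')_z .$$

*(a) $|\mathbf n'|,|b|,|\boldsymbol\lambda|\le C/N$ and $|\mathbf n''|,|\boldsymbol\lambda'|\le C/N^2$.*

*(b) For every continuous, piecewise smooth vector field $\mathbf m$, and all vectors $\mathbf m_L,\mathbf m_R$ of length at most one,*

$$\int_0^N\Big[K\boldsymbol\lambda\cdot\mathbf m'-\frac K2\big(|\boldsymbol\lambda|^2-(\boldsymbol\lambda\cdot\mathbf m)^2\big)-\mu m_z\Big]dx+\sum_a(h-\mathbf h_a\cdot\mathbf m_a)$$
$$\ge\mathcal E-\frac{CU}N\big(|\mathbf m_L-\mathbf m(0)|+|\mathbf m_R-\mathbf m(N)|\big). \tag{10}$$

*(c) $\mathcal I$ is independent of $x$, and $|\mathcal E(\phi+s)-\mathcal E(\phi)-s\,\mathcal I/2|\le CUs^2/N$ for all $s$.*

*Proof.* A minimizer exists by the direct method. Since $h_x=\Gamma\cos(\phi/2)>0$ at both ends, replacing $n_x$ by $|n_x|$ does not raise $\mathcal F$. So we may take $n_x\ge0$. The minimizer is smooth and satisfies

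$$K\mathbf n''+\mu\mathbf e_z+K\omega^2\mathbf n=0,\qquad K\omega^2=K|\mathbf n'|^2-\mu n_z,$$
$$K\mathbf n'(0)=-\mathbf h_L+(\mathbf h_L\cdot\mathbf n)\mathbf n,\qquad K\mathbf n'(N)=\mathbf h_R-(\mathbf h_R\cdot\mathbf n)\mathbf n. \tag{11}$$

An interior zero of $n_x$ would be a double zero. It would force $n_x\equiv0$, contradicting the boundary conditions. A zero at an end would make $n_x$ negative nearby. Hence $n_x>0$.

Equations (11) now give $\lambda_x=0$, $\boldsymbol\lambda\cdot\mathbf n=b$, and

$$b'=b^2+\omega^2,\qquad K\boldsymbol\lambda'+\mu\mathbf e_z=Kb\boldsymbol\lambda,$$
$$\mathbf h_L+K\boldsymbol\lambda(0)=\beta_L\mathbf n(0),\qquad\mathbf h_R-K\boldsymbol\lambda(N)=\beta_R\mathbf n(N). \tag{12}$$

Here $\beta_L=\mathbf h_L\cdot\mathbf n(0)+Kb(0)$ and $\beta_R=\mathbf h_R\cdot\mathbf n(N)-Kb(N)$. Taking $x$ components gives $\beta_a=h_x/n_x\ge h_x>0$.

Let $\mathbf m=\mathbf n+\mathbf f$ be another unit field. Using $\mathbf n\cdot\mathbf f=-|\mathbf f|^2/2$, Eq. (11) and the equation for $b'$, we find

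$$2(\mathcal F[\mathbf m]-\mathcal F[\mathbf n])=K\int|\mathbf f'+b\mathbf f|^2+\beta_L|\mathbf f(0)|^2+\beta_R|\mathbf f(N)|^2=:Q(\mathbf f). \tag{13}$$

Thus any solution of (11) with $n_x>0$ is the unique minimizer.

(a) Comparison with the geodesic from $\mathbf h_L/h$ to $\mathbf h_R/h$ gives $\int|\mathbf n'|^2\le C/N$. The quantity $\frac K2|\mathbf n'|^2+\mu n_z$ is constant in $x$. So $|\mathbf n'|\le C/N$, and then $|\omega^2|,|\mathbf n''|\le C/N^2$.

Since $b'\ge-C/N^2$, it suffices to show $b(0)\ge-C/N$ and $b(N)\le C/N$. Fix a large constant $C_1$. If $h\le C_1/N$, both bounds follow from $\beta_a>0$. If $h>C_1/N$, the boundary conditions give $hn_x\ge h_x-K|\mathbf n'|\ge ch$ at both ends, so $|b|\le C/N$ there. The bound on $\boldsymbol\lambda'$ follows from (12).

(b) Integrate the first term by parts and use (12). The integrand becomes

$$\tfrac K2(\boldsymbol\lambda\cdot\mathbf m-b)^2-\tfrac K2(b^2+|\boldsymbol\lambda|^2).$$

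Up to the error shown in (10), the boundary terms become $2h-\beta_L\mathbf n(0)\cdot\mathbf m_L-\beta_R\mathbf n(N)\cdot\mathbf m_R$. Both expressions are smallest when $\mathbf m=\mathbf n$, $\mathbf m_L=\mathbf n(0)$ and $\mathbf m_R=\mathbf n(N)$. For this choice the left side of (10) equals $\mathcal F[\mathbf n]$.

(c) Constancy of $\mathcal I$ follows from (11). Rotate a unit field $\mathbf m(x)$ about $\mathbf e_z$ by the angle $s(x/N-\frac12)$. The value of $\mathcal F_{\phi+s}$ on the rotated field is

$$\mathcal F_\phi[\mathbf m]+\frac{sK}N\int(\mathbf m\times\mathbf m')_z+\frac{s^2K}{2N^2}\int(1-m_z^2). \tag{14}$$

Taking $\mathbf m=\mathbf n$ gives the upper bound.

For the lower bound, $|b|\le C/N$ and $\beta_L\ge c/N$. Gronwall's inequality then gives $\sup|\mathbf f|+\int|\mathbf f'|\le C\sqrt{NQ}$. So the middle term of (14) differs from $s\mathcal I/2$ by at most $C|s|\sqrt{Q/N}$. Finally, $Q/2-C|s|\sqrt{Q/N}\ge-Cs^2/N$. ∎

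### D. Local pseudospin order

We next show that low energy forces nearby orbitals to align. Consider two orbitals, each holding one Nambu fermion. Their symmetric pseudospin states form the *triplet space*. Let $\hat\Pi_k$ project onto the triplet space of orbitals $k$ and $k+1$.

For a normalized state $\psi$, put $\varepsilon_k=\|(1-\hat\Pi_k)\psi\|$. For an interval $\Lambda$ of at least two orbitals, let $\varepsilon(\Lambda)$ be the sum of $\varepsilon_k$ over its bonds.

**Lemma 2.** *One has $\sum_k\varepsilon_k^2\le C\langle\hat H_U\rangle/U$. Moreover, let $\hat O$ be an even operator with $\|\hat O\|\le1$. Each of the following changes $\langle\hat O\rangle$ by at most $C\varepsilon(\Lambda)$:*

*(i) moving $\hat O$ to other orbitals of $\Lambda$, if it acts on one or two orbitals of $\Lambda$;*

*(ii) compressing $\hat O$ to the triplet space, if it acts on two orbitals of $\Lambda$;*

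*(iii) replacing $\hat O$ by zero, if it changes the Nambu particle number of some orbital of $\Lambda$ by $\pm1$.*

*Proof.* Consider the seminorm $\|M\|_\psi=\|\hat D(M)\psi\|$. It obeys

$$\|[M,M']\|_\psi\le3\|M\|_1\|M'\|_\psi+3\|M'\|_1\|M\|_\psi. \tag{15}$$

Let $\rho_j$ be the sum of $\|P_i\|_\psi$ over the sites of cell $j$, so that $\sum_j\rho_j^2\le C\langle\hat H_U\rangle$. For $M^{jk}=u_ju_k^T$, Eq. (1) gives $M^{jj}=P_{A_j}$ and

$$M^{j-1,j}+M^{j,j-1}=P_{A_{j-1}}+P_{A_j}-2P_{B_j},$$
$$M^{j-1,j}-M^{j,j-1}=\frac{[P_{A_{j-1}},P_{A_j}]}{u_{j-1}\cdot u_j}.$$

By (3) and (15), $\|M^{jk}\|_\psi\le C(\rho_j+\rho_k)$ for $|j-k|\le1$.

For larger separations, take $l$ to be an integer midpoint of $j$ and $k$ and use

$$[M^{jl},M^{lk}]=|u_l|^2M^{jk}-(u_j\cdot u_k)M^{ll}.$$

This gives $\|M^{jk}\|_\psi\le C(\|M^{jl}\|_\psi+\|M^{lk}\|_\psi+\rho_l)$. The recursion has logarithmic depth. Hence $\|M^{jk}\|_\psi\le C(1+|j-k|)^{C}\sum_l\rho_l$, with $l$ running from $j$ to $k$.

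Now $e_j=\sum_l(G^{1/2})_{jl}u_l$ has exponentially decaying coefficients. Therefore

$$\|e_je_k^T\|_\psi\le C\sum_le^{-c|l-j|}\rho_l\qquad\text{for }|j-k|\le1 .$$

On the 16-dimensional space of orbitals $k$ and $k+1$, the common kernel of the four operators $\hat D(e_le_m^T)$ is the triplet space. So $1-\hat\Pi_k$ is bounded by a constant times the sum of the four operators $\hat D^\dagger\hat D$. It follows that $\varepsilon_k\le C\sum_le^{-c|l-k|}\rho_l$, and Young's convolution inequality proves the first claim.

Choose the sign of the unitary that exchanges orbitals $k$ and $k+1$ so that it is the identity on their triplet space. It moves $\psi$ by at most $2\varepsilon_k$ in norm. A transposition in $\Lambda$ is a product of such exchanges, each used at most twice, so it moves $\psi$ by at most $4\varepsilon(\Lambda)$.

Two transpositions suffice to move any pair of orbitals, which proves (i). They also show that $\psi$ is within $C\varepsilon(\Lambda)$ of its projection onto the triplet space of any pair in $\Lambda$. This proves (ii). It also proves (iii), because each orbital of a triplet holds exactly one Nambu fermion. ∎

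## III. Results

### A. Josephson current through a sawtooth ladder

**Theorem.** *Under the conditions (9), with $K$ given by Eq. (7),*

$$-CUN^{-3/2}\le E(\phi)-\mathcal E(\phi)\le CUN^{-2}, \tag{16}$$

*and every ground state of $\hat H$ carries a current satisfying*

$$|I-\mathcal I(\phi)|\le CUN^{-5/4}. \tag{17}$$

*As $N\to\infty$, uniformly in the remaining parameters of (9),*

$$I_c=\sup_{|\phi|<\pi}|\mathcal I(\phi)|+o(U/N). \tag{18}$$

*Proof. Step 1: upper bound.* Place one Nambu fermion in each orbital $k$, with pseudospin $\mathbf n(k)$. This is a BCS state with $\langle\hat D_i\rangle=0$. By Wick's theorem, Eq. (4) and Lemma 1(a),

$$\langle\hat H_U\rangle=\frac18\sum_{km}J_{km}|\mathbf n(k)-\mathbf n(m)|^2=\frac K2\int|\mathbf n'|^2+O(N^{-2}).$$

The chemical potential term agrees with (8) up to $O(|\mu|)$. At the left contact,

$$\langle\hat{\mathbf s}_L\rangle=\mathbf n(0)+\bar k\,\mathbf n'(0)+O(N^{-2}),\qquad\bar k=\sum_kk\,u_0(k)^2/p_0\le C.$$

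By (11), $\mathbf h_L\cdot\mathbf n'(0)=-K|\mathbf n'(0)|^2=O(N^{-2})$. The right contact is treated in the same way. This proves the upper bound in (16).

*Step 2: test operator.* Let $\psi$ be a ground state. The contact terms in (6) are nonnegative, so Step 1 implies $\langle\hat H_U\rangle\le C/N$. Put $\bar\varepsilon_j=\sum_le^{-c|l-j|}\varepsilon_l$. Lemma 2 and the Cauchy–Schwarz inequality give

$$\bar\varepsilon_j\le CN^{-1/2},\qquad\sum_j\bar\varepsilon_j\le C. \tag{19}$$

Let $\mathbf m_k=\langle\hat{\mathbf s}_k\rangle$, and let $\mathbf m(x)$ be its linear interpolation. By Lemma 2(i), $|\mathbf m_{k+1}-\mathbf m_k|\le C\varepsilon_k$.

Write $\boldsymbol\lambda_k=\boldsymbol\lambda(k)$ and $\mathbf a_k=\int_0^k\boldsymbol\lambda\,dx$. For $\nu=x,y,z$, let $\mathsf A^\nu=\operatorname{diag}(a^\nu_k)$. Define the anti-Hermitian operator

$$\hat W_i=\frac12\sum_\nu\hat S^\nu([P_i,\mathsf A^\nu]).$$

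Expanding $\|(\hat D_i-\hat W_i)\psi\|^2\ge0$ gives

$$\langle\hat H_U\rangle\ge\frac12\sum_iU_i\langle[\hat D_i,\hat W_i]\rangle-\frac12\sum_iU_i\|\hat W_i\psi\|^2. \tag{20}$$

*Step 3: the commutator.* The first term of (20) equals

$$\frac14\sum_{kl}\mathbf Z_{kl}\cdot\langle\hat\Psi_k^\dagger\boldsymbol\tau\hat\Psi_l\rangle,\qquad\mathbf Z_{kl}=\sum_mJ_{klm}(\mathbf a_k+\mathbf a_l-2\mathbf a_m).$$

The mirror symmetry of the infinite ladder gives $J^\infty_{klm}=J^\infty_{k,l,k+l-m}$. Hence $\sum_mJ^\infty_{klm}(k+l-2m)=0$, and the term linear in $\boldsymbol\lambda_k$ cancels away from the ends. By (4) and Lemma 1(a),

$$|\mathbf Z_{kl}|\le Ce^{-c|k-l|}\big(N^{-2}+N^{-1}e^{-c\,d(k)}\big).$$

For $k\ne l$ the expectation value is $O(\bar\varepsilon_k)$, by Lemma 2(iii). By (19), the off-diagonal terms sum to $O(N^{-3/2})$.

The diagonal terms can be rearranged as

$$\frac14\sum_l\mathbf F_l\cdot(\mathbf m_{l+1}-\mathbf m_l),\qquad\mathbf F_l=2\sum_{m\le l<k}J_{km}(\mathbf a_k-\mathbf a_m).$$

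In the bulk, exactly $r$ pairs with $k-m=r$ span a given bond. Therefore $\mathbf F_l=4K\boldsymbol\lambda_l+O(N^{-2}+N^{-1}e^{-c\,d(l)})$. Using (19) again,

$$\frac12\sum_iU_i\langle[\hat D_i,\hat W_i]\rangle=K\int\boldsymbol\lambda\cdot\mathbf m'\,dx+O(N^{-3/2}). \tag{21}$$

*Step 4: the norm.* For a site $i$ in cell $j$,

$$\hat W_i=\frac12\sum_{k<l}v_i(k)v_i(l)(l-k)\,\hat O_{kl}+O(N^{-2}),\qquad\hat O_{kl}=\boldsymbol\lambda_j\cdot\hat{\mathbf S}(e_ke_l^T-e_le_k^T).$$

Products $\hat O_{kl}^\dagger\hat O_{k'l'}$ with different pairs fall under Lemma 2(iii).

For equal pairs, quantize the pseudospin along $\boldsymbol\lambda_j$. Then $\hat O_{kl}$ annihilates the two polarized triplet states. It maps the third to a vector of squared norm $4|\boldsymbol\lambda_j|^2$. The compression of $\hat O^\dagger_{kl}\hat O_{kl}$ is therefore $2(|\boldsymbol\lambda_j|^2-\hat\xi_k\hat\xi_l)$, where $\hat\xi_k=\boldsymbol\lambda_j\cdot\hat{\mathbf s}_k$.

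Let $\Xi_j=\langle\hat\xi_j\hat\xi_{j'}\rangle$, with $j'$ a neighbor of $j$. Lemma 2 and Eq. (4) give

$$\|\hat W_i\psi\|^2=\frac14\big(|\boldsymbol\lambda_j|^2-\Xi_j\big)\sum_{kl}v_i(k)^2v_i(l)^2(k-l)^2+O(N^{-2}\bar\varepsilon_j+N^{-3}).$$

Summing over sites,

$$\frac12\sum_iU_i\|\hat W_i\psi\|^2=\frac K2\sum_j\big(|\boldsymbol\lambda_j|^2-\Xi_j\big)+O(N^{-2}). \tag{22}$$

To bound $\Xi_j$, choose an interval $\Lambda_j$ of $\ell=\lceil\sqrt N\rceil$ orbitals containing $j$ and $j'$. The variance of $\sum_{k\in\Lambda_j}\hat\xi_k$ is nonnegative. Applying Lemma 2(i) to each term of this variance gives

$$\ell|\boldsymbol\lambda_j|^2+\ell(\ell-1)\Xi_j\ge\ell^2(\boldsymbol\lambda_j\cdot\mathbf m_j)^2-C\ell^2|\boldsymbol\lambda_j|^2\varepsilon(\Lambda_j).$$

Hence

$$\Xi_j\ge(\boldsymbol\lambda_j\cdot\mathbf m_j)^2-CN^{-2}\big[\ell^{-1}+\varepsilon(\Lambda_j)\big]. \tag{23}$$

By (19), $\sum_j\varepsilon(\Lambda_j)\le C\ell$. The errors in (23) thus sum to at most $CN^{-2}(N/\ell+\ell)\le CN^{-3/2}$.

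*Step 5: lower bound.* Insert (21)–(23) into (20), and add the remaining terms of (6). Replacing the sums by integrals costs $O(N^{-2})$, by (19). We find that $E$ is at least the left side of (10), with $\mathbf m_a=\langle\hat{\mathbf s}_a\rangle$, minus $CN^{-3/2}$.

Lemma 2(i) and (iii) give $|\mathbf m_L-\mathbf m(0)|\le C\bar\varepsilon_0\le CN^{-1/2}$, and likewise at the right end. Lemma 1(b) completes the proof of (16).

*Step 6: the current.* Let $X=\operatorname{diag}(k/N-\frac12)$ and $\hat R_s=e^{-is\hat S^z(X)/2}$. The operator $\hat R_s^\dagger\hat H(\phi+s)\hat R_s$ is obtained from $\hat H(\phi)$ as follows. The chemical potential term is unchanged. The matrix of each bilinear belonging to a site in cell $j$ is conjugated by $e^{is(X-X_{jj})\tau_z/2}$.

By (4), $|(X-X_{jj})^nv_i|\le CN^{-n}$ for $n=1,2$. The second $s$ derivative of the transformed Hamiltonian therefore has norm at most $C/N$. Its first derivative at $s=0$ has expectation $I/2$, because $\psi$ is an eigenstate. The variational principle gives

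$$E(\phi+s)\le E(\phi)+sI/2+CUs^2/N . \tag{24}$$

This holds for all $\phi$ and $s$, without the last condition in (9).

Combining (24) with (16) and Lemma 1(c) yields $s(\mathcal I-I)\le C(s^2/N+N^{-3/2})$. Here (16) is used with $2\kappa$ in place of $\kappa$. The choices $s=\pm N^{-1/4}/(2\kappa)$ prove (17).

Finally, apply (24) at two phases $\phi<\phi'$ and add the inequalities. This gives $I(\phi')\le I(\phi)+C(\phi'-\phi)/N$. By (14), the same holds for $\mathcal I$. Both currents are $2\pi$-periodic. In the window $|\phi-\pi|\le\eta$, each therefore exceeds its largest magnitude at the window's endpoints by at most $C\eta/N$.

Outside the window, (17) applies with an $\eta$-dependent constant. Letting $N\to\infty$ and then $\eta\to0$ proves (18). ∎

### B. Boundary potential

At $\mu=0$ the classical problem can be solved explicitly. Let $\theta$ be the angle between $\mathbf h_L$ and $\mathbf h_R$:

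$$\cos\theta=1-\mathcal T(1-\cos\phi),\qquad\mathcal T=\frac{\Gamma^2}{\Gamma^2+\delta^2}.$$

Let $\mathbf n$ move at constant speed along the short arc between these directions, omitting an angle $\alpha$ at each end. This solves (11) when

$$K(\theta-2\alpha)/N=h\sin\alpha,$$

which has exactly one root in $[0,\theta/2]$. The solution has $n_x>0$, so it is the minimizer by (13). The unit normal of the arc has $z$ component $\mathcal T\sin\phi/\sin\theta$. Hence

$$\mathcal I=\frac{2K}{N}\,(\theta-2\alpha)\,\frac{\mathcal T\sin\phi}{\sin\theta}. \tag{25}$$

For fixed $\Gamma/U$ we have $\alpha=O(1/N)$. The many-body current–phase relation is then

$$\boxed{\,I(\phi)=\frac{2K}{N}\,\mathcal T\sin\phi\,\frac{\theta}{\sin\theta}+O(UN^{-5/4})\,} \tag{26}$$

The boundary potential enters only through the Lorentzian $\mathcal T$. For small $\mathcal T$, the leading term is $(2K/N)\mathcal T\sin\phi$. At resonance it is $2K\phi/N$. Tuning from small $\mathcal T$ to resonance thus enhances the critical current by the factor $\pi/\mathcal T$.

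For $U_A=U_B=U$, the resonant critical current is

$$I_c=\frac{\pi(5\sqrt3-4)}{72}\,\frac UN\,[1+o(1)]\approx0.203\,\frac UN . \tag{27}$$

For general contact strength, Eqs. (25) and (18) give at resonance

$$\phi=\frac{N\mathcal I}{2K}+2\arcsin\frac{\mathcal I}{2\Gamma}, \tag{28}$$

and the limiting critical current is the root at $\phi=\pi$. The linear dependence on $U$ therefore requires $\Gamma\gg K/N$. In the opposite regime, the limiting critical current saturates at $2\Gamma$.

### C. Chemical potential and optimality of the resonance

For general $\mu$ and $\delta$, write $n_x+in_y=\varrho e^{i\chi}$ with $|\chi|<\pi/2$. Equations (11) give

$$\frac{\mathcal I}2=K\varrho^2\chi'=\Gamma\varrho(0)\sin\Big(\chi(0)+\frac\phi2\Big)=\Gamma\varrho(N)\sin\Big(\frac\phi2-\chi(N)\Big).$$

The phase drops across the two contacts lie in $(-\pi,\pi)$. They and the drop across the ladder all have the sign of $\mathcal I$, and the three add up to $\phi$. Consequently

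$$|\phi|\ge\frac{|\mathcal I|}{2K}\int_0^N\frac{dx}{\varrho^2}+2\arcsin\frac{|\mathcal I|}{2\Gamma}. \tag{29}$$

Since $\varrho\le1$, comparison with (28) shows that $|\mathcal I|$ never exceeds its resonant value. For $\phi\ne0$, equality requires $n_z\equiv0$, and then (11) forces $\mu=\delta=0$. **At every $0<|\phi|<\pi$ and every contact strength, the resonance is the unique maximum of the limiting current over $\mu$ and $\delta$.**

Equation (29) also bounds the width of the peak in $\mu$. Let $\ell_\mu=\sqrt{K/|\mu|}\le N/2$. Take a trial profile that turns from each contact direction to $\operatorname{sgn}(\mu)\mathbf e_z$ over the length $\ell_\mu$. It gives $\mathcal E+|\mu|N\le(\pi^2+4)\sqrt{K|\mu|}$.

Because $\varrho^2\le2(1-\operatorname{sgn}(\mu)n_z)$, we get $\int\varrho^2\le28\,\ell_\mu$. The Cauchy–Schwarz inequality in (29) then yields

$$|\mathcal I|\le\frac{2K|\phi|}{N}\cdot\frac{28}{N}\sqrt{\frac{K}{|\mu|}} .$$

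For strong contacts, the peak thus has a width of order at most $K/N^2$.

## IV. Experimental realization

Equation (5) prescribes site energies, which the micromirror scheme of Ref. [3] is designed to control. For $U_A=U_B=U$, the bulk $B$ sites must lie above the bulk $A$ sites by $(1/\sqrt3-1/2)U\approx0.077U$. The end sites must lie above the bulk $A$ sites by $t-\Sigma-0.077U$. The remaining corrections decrease by the factor $z\approx0.27$ per site.

For the hopping $t=271$ Hz of Ref. [3], the end potential is 271 Hz before interaction and lead corrections. The value used there to reach resonance was 260 Hz. This comparison is only indicative. We have not evaluated the constants in the theorem, and it gives no numerical accuracy for three unit cells.

## V. Discussion and Conclusion

We have determined the many-body Josephson current of a long, Hartree-compensated sawtooth ladder in the flat band limit. The two zero-temperature findings of Ref. [3], linearity in $U$ and enhancement at resonance, hold beyond mean-field theory and take the explicit forms (26)–(29). The resonant current falls only as $1/N$, in contrast to the exponential decay in the regimes of Refs. [4,5]. The theorem also extends the exact linear response of Refs. [9,10] to finite twist, open boundaries and contacts for this lattice.

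The order $U/N$ cannot be improved by another choice of potentials. The proof of (24) uses only locality and remains valid with arbitrary additional on-site potentials of order $U$. Setting $s=\pm2\pi$ then gives $I_c\le CU/N$.

A linear current–phase relation is familiar from long ballistic junctions and Luttinger liquids [17]. There its slope involves a Fermi or sound velocity, whereas here it is set by the interaction and the flat band wave functions. The function $\theta^2$ also has the form of the current generating function of the symmetric exclusion process [18] at an imaginary counting field.

We have not obtained estimates uniform in $N$ at fixed $U/t$. Nor have we found the current–phase relation at finite temperature, or without the compensating potentials, where the pseudospin symmetry is lost. These cases remain open here.
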